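\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\dd}{\Diamond}
\newcommand{\dn}{\Box}
\newcommand{\cd}{\dot\Diamond}
\newcommand{\dtan}{\Diamond^{\infty}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\bt}{\blacklozenge}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sees}[1]{\langle #1\rangle}
\newcommand{\birth}{\mathrm{b}}
\newcommand{\death}{\mathrm{e}}
\newcommand{\parent}{\mathrm{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Dynamic Tangled Derivative Logic with Henceforth:\\ the Rationals and the Cantor Space}
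\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic topological logics describe how the regions of a space evolve under a continuous map. Fern\'andez-Duque and Montacute axiomatised the logic of the Cantor derivative, the tangled derivative and `next' over the rational numbers and the Cantor space, and left open its extension with `henceforth'.

We give this extension for both spaces and their closed subspaces, for continuous maps as well as for immersions. Over the rationals, and over metric spaces in general, it suffices to add the usual axioms of linear temporal logic. Over the Cantor space these axioms are incomplete because of the Baire category theorem. We introduce a finitary calculus with an auxiliary modality, the \emph{Baire tangle}, and show that it derives exactly the formulas of the original language that are valid on the Cantor space, or equivalently on all complete metric spaces without isolated points. In particular these formulas are computably enumerable, which appears to be new even for the closure-based language.
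\end{abstract}

\section{Introduction}

Consider a controller that adjusts the temperature of a reactor once per second. To say that the reactor is safe for the next minute, and remains so under a small error in the initial state, we need only a spatial modality and sixty applications of `next'. To say that it is safe forever, or that it eventually cools down, we must speak of whole orbits. This is the purpose of the `henceforth' operator. Once orbits are involved, the choice of state space also begins to matter. We may model states by finite data, as with the rational numbers, or by infinite streams of digits, as with the Cantor space. Only in the second case does every convergent process of approximation define a state, and the orbit of that state must obey the specification too.

Dynamic topological logic ($\mathbf{DTL}$) \cite{ADN,KM} is a modal framework for such statements. Fern\'andez-Duque and Montacute \cite{FM} studied a version with the Cantor derivative $\dd$, the `next' operator $\nx$, and the tangled derivative $\dtan$, which suffices to express all spatial fixed points \cite{DO,GHspatial}. They introduced the logics $\mathbf{K4C}^\infty$ and $\mathbf{K4I}^\infty$, for continuous maps and immersions, and their extensions $\mathbf{K4DC}^\infty$ and $\mathbf{K4DI}^\infty$ for spaces without isolated points. Their main theorem states that the last two are complete for $\mathbb Q$ and for the Cantor space, and the first two for closed subspaces of either. The language of \cite{FM} does not contain `henceforth'. The authors expected that the tangled derivative would yield an axiomatisation with this operator over all metric spaces, and left the problem open.

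Our goal is to extend every case of their theorem to the language with `henceforth' (Theorem~\ref{thm:main}). The two spaces now require different answers. For $\mathbb Q$, we show that each of the four logics remains complete once the standard temporal axioms are added, which confirms the expectation of \cite{FM}. For the Cantor space, the Baire category theorem produces further validities. We capture all of them by a finitary calculus with one auxiliary modality $\bt$. This modality is like the tangled derivative, except that one of its arguments must be non-meagre rather than just dense. Completeness is proved for formulas in which $\bt$ does not occur, although it may occur in their derivations. It follows that the logic of complete metric spaces is computably enumerable.

Both results come from a single construction. We describe the surroundings of a point by a finite tree of types, and build a compact space whose points are the finite and infinite branches of a countable tree. The finite branches form a countable model. To use the whole space, we must also give each infinite branch an orbit that fulfils its eventualities. The Baire tangle lets us single out a `generic' type in each cluster and follow it through time for this purpose.

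\subsection{Earlier work on `henceforth'}

With $\dd$ read as closure, $\mathbf{DTL}$ is undecidable \cite{KKWZ} but computably enumerable \cite{FDnondet}. Fern\'andez-Duque axiomatised it using the tangled closure as an additional modality \cite{FDaxiom}, and showed that it is not finitely axiomatisable \cite{FDnonfin}. Its axiomatisability over Alexandrov spaces is the subject of recent work by Vooijs and Fern\'andez-Duque \cite{VF}. With the Cantor derivative, the only axiomatisation including `henceforth' that we know of is for scattered spaces \cite{Untangled}, where the tangled derivative is trivial.

The closest work on complete spaces is \cite{FDmetric}. There, for the closure-based language, Fern\'andez-Duque proved that $\mathbb Q$ has the same logic as the class of all spaces, that complete metric spaces validate more, and that the latter have the same logic as the Cantor space. That paper does not characterise this logic, and we know of no later axiomatisation or enumeration of it.

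We borrow several techniques. Simulation formulas, and their use with Kruskal's theorem to fulfil eventualities, come from \cite{FDaxiom,Untangled}; such applications of Kruskal's theorem go back to \cite{GKWZ,KKWZ}. The proof of Lemma~\ref{lem:exists} is a variant of Fine's method of final points \cite{Fine}. Our moments and stories adapt those of \cite{FM}, where metric models are also built from paths. The new ingredients are the Baire tangle with its induction rule, and the construction of Section~\ref{sec:metric}.

\subsection{Outline}

Section~\ref{sec:prelim} contains the topological background and defines the Baire tangle. Section~\ref{sec:logics} presents the logics and proves their soundness. Section~\ref{sec:example} shows by an example why two families of logics are needed. Section~\ref{sec:canonical} collects facts about the canonical model. Sections~\ref{sec:moments} and~\ref{sec:stories} develop moments and their evolution in time. Section~\ref{sec:metric} builds the models and proves completeness, and Section~\ref{sec:conclusion} lists the questions that remain.

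\section{Preliminaries}\label{sec:prelim}

In this section we fix the topological notions used in the paper. All spaces are non-empty. For a subset $S$ of a metric space, $\cl(S)$ is its closure and $d(S)$ is its \emph{Cantor derivative}, the set of its limit points. We often use that $dd(S)\subseteq d(S)$.

\begin{definition}[dynamic metric system]
A \emph{dynamic metric system} is a metric space $X$ with a continuous map $f\colon X\to X$. The map is an \emph{immersion} if $d(f^{-1}(S))\subseteq f^{-1}(d(S))$ for all $S\subseteq X$. The system is \emph{injective} if $f$ is.
\end{definition}

Injective continuous maps are immersions, and immersions are closed under composition. Taking $S$ to be a singleton shows that the fibres of an immersion are discrete.

\begin{definition}[tangled derivative]
A finite non-empty family $\mathcal S$ of subsets of $X$ is \emph{tangled in} $A\subseteq X$ if $A\subseteq d(S\cap A)$ for each $S\in\mathcal S$. The union of all such $A$ is denoted $d^\infty(\mathcal S)$.
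\end{definition}

If $\mathcal S$ is tangled in $A$, it is tangled in $\cl(A)$. Thus $d^\infty(\mathcal S)$ is a closed set without isolated points, in which every member of $\mathcal S$ is dense. We next strengthen this notion using category. A set is \emph{meagre} if it is a countable union of nowhere dense sets.

\begin{definition}[Baire tangle]
Let $\vec S=(S_0,\dots,S_k)$ be subsets of $X$, with $k\geq 1$. A \emph{probe} for $\vec S$ is a continuous map $h\colon P\to X$ from a topological space $P$ such that, for every non-empty open $O\subseteq P$,
\begin{itemize}
\item $h$ is not constant on $O$;
\item $O\cap h^{-1}(S_0)$ is not meagre;
\item $O\cap h^{-1}(S_i)\neq\varnothing$ for $1\leq i\leq k$.
\end{itemize}
The \emph{Baire tangle} $d^*(\vec S)$ is the closure of the union of the images of all probes for $\vec S$.
\end{definition}

The restriction of a probe to a non-empty open set is a probe; we call it simply a \emph{restriction}. Hence $x\in d^*(\vec S)$ iff every neighbourhood of $x$ contains the image of a probe for $\vec S$.

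\begin{lemma}\label{lem:probe}
Let $h\colon P\to X$ be a probe for $\vec S$.
\begin{enumerate}
\item\label{pr:tangled} $\{S_0,\dots,S_k\}$ is tangled in $h[P]$.
\item\label{pr:refine} Suppose that $S_i\subseteq\bigcup_{n\in J}T_n$, where $J$ is finite, or $J$ is countable and $i=0$. Then for some $n$, a restriction of $h$ is a probe for the tuple in which $S_i$ is replaced by $S_i\cap T_n$.
\item\label{pr:image} Suppose that $f\colon X\to X$ is continuous and $f[S_i]\subseteq T_i$ for all $i$. Then $f\circ h$ is a probe for $\vec T$ or takes a value in $\bigcap_iT_i$. If $f$ is an immersion, $f\circ h$ is a probe for $\vec T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{pr:tangled}) Let $V$ be an open neighbourhood of $h(z)$. Since $h$ is not constant on $h^{-1}(V)$, the open set $h^{-1}(V\setminus\{h(z)\})$ is non-empty, so it meets each $h^{-1}(S_i)$.

(\ref{pr:refine}) For $i\geq1$, use that if a finite union is dense, one of its terms is dense in some non-empty open set. For $i=0$, some $E=h^{-1}(S_0\cap T_n)$ is non-meagre. Take a maximal disjoint family of non-empty open sets that meet $E$ in a meagre set, and let $O$ be its union. By disjointness $E\cap O$ is meagre, so $O$ is not dense. By maximality, the restriction of $h$ to the complement of the closure of $O$ is as required.

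(\ref{pr:image}) The map $f\circ h$ can fail to be a probe only by being constant on a non-empty open set $O$, and then its value there lies in every $T_i$. In that case $h[O]$ lies in a fibre of $f$. If this fibre is discrete, $h$ is locally constant on $O$, which is impossible.
\end{proof}

We will identify our models by means of the following classical results; see \cite[\S7]{Kechris}.

\begin{theorem}\label{thm:classical}
\begin{enumerate}
\item (Sierpi\'nski) Every countable metric space without isolated points is homeomorphic to $\mathbb Q$.
\item (Brouwer) Every compact zero-dimensional metric space is homeomorphic to a closed subspace of the Cantor space, and to the Cantor space itself if it has no isolated points.
\end{enumerate}
\end{theorem}

\section{Dynamic topological logics}\label{sec:logics}

In this section we introduce eight logics and show that they are sound. The language $\mathcal L$ is given by
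\[
\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\dd\varphi\mid\dtan\Phi\mid\nx\varphi\mid\G\varphi,
\]
where $p$ is a propositional variable and $\Phi$ is a finite non-empty set of formulas. The language $\mathcal L_\bt$ also allows $\bt\vec\varphi$, where $\vec\varphi=(\varphi_0,\dots,\varphi_k)$ and $k\geq1$. We put $\dn\varphi:=\neg\dd\neg\varphi$, $\cd\varphi:=\varphi\vee\dd\varphi$ and $\boxdot\varphi:=\varphi\wedge\dn\varphi$. The expressions $\nx\Phi$, $\nx\vec\varphi$, $\vec\varphi\wedge\vec\psi$ and $\vec\varphi\wedge\chi$ are read componentwise. An \emph{atom} over a finite set $\Psi$ of formulas is a conjunction which chooses, for each $\psi\in\Psi$, one of $\psi$ and $\neg\psi$.

\begin{definition}[semantics]
A \emph{model} is a dynamic metric system with a set $\|p\|\subseteq X$ for each variable $p$. The Boolean connectives have their usual meaning, and
\begin{gather*}
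\|\dd\varphi\|=d(\|\varphi\|),\qquad
\|\dtan\Phi\|=d^\infty(\{\|\varphi\|:\varphi\in\Phi\}),\qquad
\|\nx\varphi\|=f^{-1}(\|\varphi\|),\\
\|\G\varphi\|=\bigcap_{n\geq0}f^{-n}(\|\varphi\|),\qquad
\|\bt\vec\varphi\|=d^*(\|\varphi_0\|,\dots,\|\varphi_k\|).
\end{gather*}
A formula is \emph{valid} on a system if it holds at every point of every model based on it.
\end{definition}

The logics with $\mathbf I$ in their name are called \emph{immersive}. For them, $\dd_+$, $\dtan_+$ and $\bt_+$ stand for $\dd$, $\dtan$ and $\bt$. For the other logics,
\[
\dd_+\varphi:=\cd\varphi,\qquad
\dtan_+\Phi:=\dtan\Phi\vee\cd\bigwedge\Phi,\qquad
\bt_+\vec\varphi:=\bt\vec\varphi\vee\cd\bigwedge_i\varphi_i .
\]
The logics $\mathbf{K4C}^\infty_\G$ and $\mathbf{K4I}^\infty_\G$ over $\mathcal L$ have all propositional tautologies, modus ponens, necessitation for $\dn$, $\nx$ and $\G$, and the following schemes.
\begin{description}[itemsep=0pt]
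\item[$\mathrm K$] $\dn(\varphi\to\psi)\to(\dn\varphi\to\dn\psi)$
\item[$\mathrm 4$] $\dn\varphi\to\dn\dn\varphi$
\item[$\mathrm{Fix}$] $\dtan\Phi\to\bigwedge_{\varphi\in\Phi}\dd(\varphi\wedge\dtan\Phi)$
\item[$\mathrm{Ind}$] $\boxdot\big(\theta\to\bigwedge_{\varphi\in\Phi}\dd(\varphi\wedge\theta)\big)\to(\theta\to\dtan\Phi)$
\item[$\mathrm{Next}$] $\neg\nx\varphi\leftrightarrow\nx\neg\varphi$ \ and \ $\nx(\varphi\wedge\psi)\leftrightarrow\nx\varphi\wedge\nx\psi$
\item[$\mathrm C$] $\dd_+\nx\varphi\to\nx\dd_+\varphi$
\item[$\mathrm{CTan}$] $\dtan_+\nx\Phi\to\nx\dtan_+\Phi$
\item[$\mathrm K_\G$] $\G(\varphi\to\psi)\to(\G\varphi\to\G\psi)$
\item[$\mathrm{Fix}_\G$] $\G\varphi\leftrightarrow\varphi\wedge\nx\G\varphi$
\item[$\mathrm{Ind}_\G$] $\G(\varphi\to\nx\varphi)\to(\varphi\to\G\varphi)$
\end{description}
Adding $\mathrm D:=\dd\top$ gives $\mathbf{K4DC}^\infty_\G$ and $\mathbf{K4DI}^\infty_\G$. These four are the logics of \cite{FM} together with the usual postulates for $\G$.

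The four \emph{Baire logics} $\mathbf{K4C}^\infty_\B$, $\mathbf{K4I}^\infty_\B$, $\mathbf{K4DC}^\infty_\B$ and $\mathbf{K4DI}^\infty_\B$ have the corresponding axioms and rules over $\mathcal L_\bt$, together with
\begin{description}[itemsep=0pt]
\item[$\mathrm{B1}$] $\boxdot\bigwedge_i(\varphi_i\to\psi_i)\to(\bt\vec\varphi\to\bt\vec\psi)$
\item[$\mathrm{B2}$] $\bt(\dots,\varphi\vee\psi,\dots)\to\bt(\dots,\varphi,\dots)\vee\bt(\dots,\psi,\dots)$, in any coordinate
\item[$\mathrm{B3}$] $\bt\vec\varphi\to\dtan\{\varphi_0,\dots,\varphi_k\}$
\item[$\mathrm{B4}$] $\dd\bt\vec\varphi\to\bt\vec\varphi$
\item[$\mathrm{B5}$] $\bt\vec\varphi\to\bt(\vec\varphi\wedge\bt\vec\varphi)$
\item[$\mathrm{B6}$] $\dtan\{\varphi_1,\dots,\varphi_k\}\to\bt(\top,\varphi_1,\dots,\varphi_k)$
\item[$\mathrm{B7}$] $\bt\nx\vec\varphi\to\nx\bt_+\vec\varphi$
\end{description}
and the following rule of \emph{Baire induction}. Let $\vec\alpha,\vec\beta$ range over the $(k+1)$-tuples of atoms over some finite set, and let $\mathcal C$ be a set of such tuples. From
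\[
\alpha_0\to\psi\quad(\vec\alpha\in\mathcal C)
\qquad\text{and}\qquad
\neg\bt_+(\vec\alpha\wedge\nx\vec\beta)\quad(\vec\alpha\in\mathcal C,\ \vec\beta\notin\mathcal C),
\]
infer $\neg\bt(\alpha_0\wedge\neg\G\psi,\alpha_1,\dots,\alpha_k)$ for any $\vec\alpha\in\mathcal C$.

The rule has finitely many premises. It is the analogue of $\mathrm{Ind}_\G$ for $k+1$ tangled sets that move together, with $\mathcal C$ as the invariant.

For any of the eight logics $\Lambda$, a \emph{$\Lambda$-system} is a dynamic metric system in which $f$ is an immersion if $\Lambda$ is immersive, $X$ has no isolated points if $\Lambda$ includes $\mathrm D$, and $X$ is complete if $\Lambda$ is a Baire logic.

\begin{proposition}[soundness]\label{prop:sound}
Every theorem of $\Lambda$ is valid on every $\Lambda$-system.
\end{proposition}

\begin{proof}
Among the postulates not involving $\bt$, only $\mathrm{CTan}$ needs comment. Suppose that $\{f^{-1}(S):S\in\mathcal S\}$ is tangled in $A\ni x$. If $f$ is an immersion, $\mathcal S$ is tangled in $f[A]$. If $f$ is just continuous, we may assume that $f(x)\notin\cl(\bigcap\mathcal S)$. After intersecting $A$ with an open set, we may assume that $E=f[A]$ misses $\bigcap\mathcal S$. By continuity $E\subseteq\cl(S\cap E)$ for all $S\in\mathcal S$. Each point of $E$ lies outside some member of $\mathcal S$, so it lies in $d(E)$. Hence $E\subseteq d(\cl(S\cap E))=d(S\cap E)$ for all $S\in\mathcal S$, and $f(x)\in d^\infty(\mathcal S)$. The disjunct $\cd\bigwedge\nx\Phi$ of the antecedent is covered by $\mathrm C$.

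Axioms $\mathrm{B1}$, $\mathrm{B4}$ and $\mathrm{B5}$ are immediate from the definition of $d^*$. Axioms $\mathrm{B3}$, $\mathrm{B2}$ and $\mathrm{B7}$ follow from the three items of Lemma~\ref{lem:probe}, respectively. For $\mathrm{B6}$, let $K=\|\dtan\{\varphi_1,\dots,\varphi_k\}\|$ be non-empty. It is closed in a complete space, so by the Baire category theorem its non-empty open subsets are non-meagre in $K$. Thus the inclusion $K\to X$ is the required probe.

Finally, suppose that the premises of Baire induction hold everywhere in a model, but there is a probe $h$ for $(\alpha_0\wedge\neg\G\psi,\alpha_1,\dots,\alpha_k)$ with $\vec\alpha\in\mathcal C$. Since $\|\neg\G\psi\|=\bigcup_n\|\nx^n\neg\psi\|$, Lemma~\ref{lem:probe}(\ref{pr:refine}) lets us replace $\neg\G\psi$ by some $\nx^n\neg\psi$, after restricting $h$. Finitely many further restrictions yield tuples of atoms $\vec\alpha=\vec\alpha^{\,0},\dots,\vec\alpha^{\,n}$ such that $h$ is a probe for $\bigwedge_{j\leq n}\nx^j\vec\alpha^{\,j}$, with the extra conjunct $\nx^n\neg\psi$ in coordinate $0$. Then $\alpha^n_0\wedge\neg\psi$ holds somewhere, so $\vec\alpha^{\,n}\notin\mathcal C$. Choose $j$ with $\vec\alpha^{\,j}\in\mathcal C$ and $\vec\alpha^{\,j+1}\notin\mathcal C$. By Lemma~\ref{lem:probe}(\ref{pr:image}) applied to $f^j$, the formula $\bt_+(\vec\alpha^{\,j}\wedge\nx\vec\alpha^{\,j+1})$ holds somewhere, contradicting a premise.
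\end{proof}

To treat all eight logics together, we use the following theorem of Goldblatt and Hodkinson \cite{GHfmp}. In a finite transitive Kripke model, $\dtan\Phi$ holds at $x$ if $x$ sees a cluster of reflexive worlds in which each member of $\Phi$ holds somewhere.

\begin{theorem}\label{thm:GH}
If a formula built from Boolean connectives, $\dd$ and $\dtan$ holds throughout every finite transitive Kripke model, then it is derivable from tautologies, $\mathrm K$, $\mathrm 4$, $\mathrm{Fix}$ and $\mathrm{Ind}$ by modus ponens and necessitation for $\dn$.
\end{theorem}

\emph{In the four logics that are not Baire logics, we let $\bt\vec\varphi$ abbreviate $\dtan\{\varphi_0,\dots,\varphi_k\}$.} Then $\mathrm{B1}$--$\mathrm{B6}$ are substitution instances of formulas covered by Theorem~\ref{thm:GH}, and $\mathrm{B7}$ follows from $\mathrm{CTan}$. So $\mathrm{B1}$--$\mathrm{B7}$ are theorems of all eight logics, and Baire induction is the only postulate that we cannot use in all of them.

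\section{Baire category in dynamical systems}\label{sec:example}

Without $\G$, the rationals and the Cantor space have the same logic \cite{FM}. The following example shows that with $\G$ they do not, even for injective maps. It adapts the use of Baire category in \cite{FDmetric}.

\begin{example}[two safety conditions]\label{ex:baire}
Think of $p$ and $q$ as safety conditions. The formula $\G\boxdot p$ says that the orbit satisfies $p$ forever, each time with some margin for error. Consider
\[
\dtan\{\G\boxdot p,\ \G\boxdot q\}\to\dd\G(p\wedge q).
\]
This is valid when $X$ is complete. Indeed, $\|\G\boxdot p\|$ and $\|\G\boxdot q\|$ are countable intersections of open sets, and both are dense in the closed set $K$ where the antecedent holds. Their intersection is then dense in $K$, which has no isolated points.

Now let $X=\mathbb Q\times\mathbb N$, which is homeomorphic to $\mathbb Q$, and let $f(r,n)=(r,n+1)$. Enumerate $\mathbb Q$ as $(r_n)_{n\in\mathbb N}$ and split it into dense sets $E$ and $F$. Let $p$ fail exactly at the points $(r_n,n)$ with $r_n\in F$, and let $q$ fail exactly at those with $r_n\in E$. Both truth sets are open. At $(r,0)$, the formula $\G\boxdot p$ holds iff $r\in E$, and $\G\boxdot q$ holds iff $r\in F$. So the antecedent holds on $\mathbb Q\times\{0\}$, while $\G(p\wedge q)$ holds nowhere on it.
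\end{example}

By Proposition~\ref{prop:sound}, none of the four logics with subscript $\G$ derives this formula, so none is complete for the Cantor space.

\section{The canonical model}\label{sec:canonical}

From now on $\Lambda$ is any of the eight logics, and $\vdash$ and consistency refer to $\Lambda$. For maximal consistent sets (MCSs) $w,v$, write $w\sqsubset v$ if $\dn\varphi\in w$ implies $\varphi\in v$. Let $\sqsubseteq$ be the reflexive closure of $\sqsubset$, and let $g(w)=\{\varphi:\nx\varphi\in w\}$. As usual \cite{BRV}, $\sqsubset$ is transitive, $g(w)$ is an MCS, and $\dd\varphi\in w$ iff $\varphi\in v$ for some $v\sqsupset w$. By \emph{compactness} we mean the following fact: if every MCS containing $\chi$ contains a member of $\Theta$, then $\vdash\chi\to\bigvee\Theta_0$ for some finite $\Theta_0\subseteq\Theta$.

Call $\chi$ \emph{closed} if $\vdash\dd\chi\to\chi$. Formulas of the forms $\dd\varphi$, $\cd\varphi$, $\dtan\Phi$ and $\bt\vec\varphi$ are closed, by $\mathrm4$, Theorem~\ref{thm:GH} and $\mathrm{B4}$. Conjunctions of closed formulas are closed, and by $\mathrm C$ so is $\nx\chi$ for closed $\chi$. From $\mathrm{B5}$, $\mathrm{B3}$ and $\mathrm{Fix}$ we obtain
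\begin{equation}\label{eq:fix}
\vdash\bt\vec\varphi\to\dd(\varphi_i\wedge\bt\vec\varphi)\qquad(0\leq i\leq k).
\end{equation}

\begin{lemma}[refinement lemma]\label{lem:refine}
Let $\bt\vec\varphi$ belong to an MCS $w$ and let $\Psi$ be finite. There is a tuple $\vec\alpha$ of atoms over $\Psi$ with $\bt(\vec\varphi\wedge\vec\alpha)\in w$. For any such tuple, each $\varphi_i\wedge\alpha_i$ is consistent, and all the $\alpha_i$ agree on the closed members of $\Psi$.
\end{lemma}

\begin{proof}
The tuple exists by $\mathrm{B1}$ and $\mathrm{B2}$. Applying \eqref{eq:fix} twice gives $\dd(\varphi_i\wedge\alpha_i\wedge\dd\alpha_j)\in w$ for all $i,j$. If $\alpha_j$ chooses a closed formula $\chi$, then $\vdash\dd\alpha_j\to\chi$, so $\alpha_i$ chooses $\chi$ too.
\end{proof}

\section{Moments}\label{sec:moments}

In this section we describe the surroundings of a point by finite trees. Fix a finite $\Sigma\subseteq\mathcal L$ that contains $\dd\top$ and is closed under subformulas, and let $k=|\Sigma|$. All tuples now have length $k+1$. A \emph{type} is a subset $a$ of $\Sigma$; inside formulas, $a$ stands for the corresponding atom over $\Sigma$. The members of $\Sigma$ of the form $\dd\varphi$ or $\dtan\Phi$ are called \emph{demands}.

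\begin{definition}[tree]
\emph{Trees} are defined inductively. If $U$ is a finite set of trees, $a$ is a type and $\vec a$ is a tuple of types, then $(a,U)$ is a \emph{pointed tree} and $[\vec a,U]$ is a \emph{cluster tree}. The members of $U$ are its \emph{children}. The \emph{subtrees} of $u$ are $u$ and the subtrees of its children.

For $i\leq k$ we use the following notation.
\begin{itemize}
\item If $u=(a,U)$, then $a_i(u)=a(u)=a$ and $u^i=u$. The set $\up u$ consists of the proper subtrees of $u$.
\item If $u=[\vec a,U]$, then $a_i(u)=a_i$ and $u^i=(a_i,U\cup\{u\})$. The set $\up u$ consists of all subtrees of $u$, including $u$.
\end{itemize}
\end{definition}

A cluster tree describes a set in which the types $a_i$ are tangled, and $u^i$ describes a point of type $a_i$ in that set. In a Baire logic, $a_0$ is the generic type. Note that $u^i$ is always pointed and that $\up(u^i)=\up u$.

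\begin{definition}[moment]
The \emph{simulation formula} $\sigma(u)$ of a tree is given by
\[
\sigma(a,U):=a\wedge\sees U,\qquad
\sigma[\vec a,U]:=\bt(\vec a\wedge\sees U),\qquad\text{where }\sees U:=\bigwedge_{v\in U}\dd\sigma(v).
\]
A tree $v$ \emph{meets} the demand $\dd\varphi$ if $\varphi\in\bigcup_ia_i(v)$. It meets $\dtan\Phi$ if it is a cluster tree and $\Phi\subseteq\bigcup_ia_i(v)$. A tree $u$ is \emph{saturated} if, for every subtree $v$ of $u$, each demand in $\bigcup_ia_i(v)$ is met by a member of $\up v$. A \emph{moment} is a saturated tree $u$ such that $\sigma(u)$ is consistent.
\end{definition}

\begin{lemma}\label{lem:sim}
\begin{enumerate}
\item\label{sim:cluster} For a cluster tree $c$, $\vdash\sigma(c)\leftrightarrow\dd\sigma(c)$ and $\vdash\sigma(c)\to\dd\sigma(c^i)$.
\item\label{sim:up} If $v\in\up u$, then $\vdash\sigma(u)\to\dd\sigma(v)$.
\item\label{sim:sub} If $u$ is a moment, so are its subtrees and each $u^i$.
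\item\label{sim:truth} If $m$ is a pointed moment, a demand belongs to $a(m)$ iff it is met by a member of $\up m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence in (\ref{sim:cluster}) follows from $\mathrm{B4}$ and \eqref{eq:fix}. The implication then follows from \eqref{eq:fix}, as $\sigma(c^i)$ is equivalent to $a_i\wedge\sees U\wedge\dd\sigma(c)$ for $c=[\vec a,U]$. For (\ref{sim:up}), if $u$ has children $U$ then $\vdash\sigma(u)\to\sees U$, using \eqref{eq:fix} and the fact that $\sees U$ is closed when $u$ is a cluster tree. Now iterate, using $\mathrm4$ and (\ref{sim:cluster}). Item (\ref{sim:sub}) follows from the first two.

In (\ref{sim:truth}), one direction is saturation. For the other, let $v\in\up m$. By the first two items, $\sigma(m)$ implies $\dd a_i(v)$ for each $i$. If $v$ is a cluster tree, $\sigma(m)$ also implies $\sigma(v)$, and hence $\dtan\{a_0(v),\dots,a_k(v)\}$. So $\sigma(m)$ implies each demand that $v$ meets, by Theorem~\ref{thm:GH}. As $\sigma(m)$ is consistent, these demands belong to $a(m)$.
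\end{proof}

There are infinitely many moments, but the next lemma will let us work with finitely many at a time. It uses Kruskal's theorem \cite{Kruskal}: in every infinite sequence of finite rooted trees labelled by a finite set, some tree embeds into a later one by an injection preserving labels and the ancestor relation.

\begin{lemma}[finite basis lemma]\label{lem:basis}
Every set $R$ of trees has a finite subset $R_0$ with the following property. For each $v\in R$, with children $V$, there is $u\in R_0$, with children $U$, such that $u$ has the same kind and types as $v$ and $\vdash\sees V\to\sees U$. In particular $\vdash\sigma(v)\to\sigma(u)$.
\end{lemma}

\begin{proof}
Label each vertex by its kind, its types and whether it is the root, so that embeddings preserve roots. By Kruskal's theorem there is a finite $R_0\subseteq R$ such that every $v\in R$ admits an embedding of some $u\in R_0$. Suppose that this embedding sends the root of a subtree $u'$, with children $U'$, to the root of a subtree $v'$, with children $V'$. Then the children of $u'$ are sent to proper subtrees of $v'$. By induction on $u'$ and Lemma~\ref{lem:sim}(\ref{sim:up}) we get $\vdash\sees{V'}\to\sees{U'}$. Hence $\vdash\sigma(v')\to\sigma(u')$, using $\mathrm{B1}$ for cluster trees.
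\end{proof}

\begin{lemma}[existence lemma]\label{lem:exists}
Every MCS $w$ contains $\sigma(m)$ for some pointed moment $m$.
\end{lemma}

\begin{proof}
Let $D(v)$ be the set of demands in an MCS $v$. As demands are closed, $v\sqsubseteq v'$ implies $D(v')\subseteq D(v)$. We argue by induction on the size of $D:=D(w)$. By the induction hypothesis and compactness, there is a finite set $M$ of pointed moments such that every $v$ with $D(v)\subsetneq D$ contains $\sigma(m)$ for some $m\in M$.

Put $U(v)=\{m\in M:\dd\sigma(m)\in v\}$. This set also decreases along $\sqsubseteq$. Among the $v\sqsupseteq w$ with $D(v)=D$, fix one for which $U:=U(v)$ is minimal. Call a demand \emph{settled} if it is met by a subtree of a member of $U$. If all members of $D$ are settled, we can take $m=(w\cap\Sigma,U)$.

Otherwise, let $\Gamma\subseteq\Sigma$ consist of $\varphi$ for each unsettled $\dd\varphi\in D$ and of the members of $\Phi$ for each unsettled $\dtan\Phi\in D$. Let $\theta=\bigwedge D\wedge\sees U$, so that $\theta\in v$. We claim that
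\[
\boxdot\Big(\theta\to\bigwedge_{\varphi\in\Gamma}\dd(\varphi\wedge\theta)\Big)\in v.
\]
Let $\theta\in v'\sqsupseteq v$, and let $\varphi\in\Gamma$ come from the unsettled demand $\delta$. There is $v''\sqsupset v'$ containing $\varphi$; if $\delta$ has the form $\dtan\Phi$, then by $\mathrm{Fix}$ we may also require $\delta\in v''$. If $D(v'')\subsetneq D$, then $v''$ contains $\sigma(m')$ for some $m'\in M$. Then $m'\in U$, and $m'$ or one of its subtrees meets $\delta$, a contradiction. So $D(v'')=D$, and $U(v'')=U$ by minimality. Thus $\theta\in v''$, which proves the claim.

By $\mathrm{Ind}$, the closed formula $\dtan\{\varphi\wedge\theta:\varphi\in\Gamma\}$ belongs to $v$, and so to $w$. List $\Gamma$ as $\varphi_1,\dots,\varphi_k$, allowing repetitions. By $\mathrm{B6}$,
\[
\bt(\top,\varphi_1\wedge\theta,\dots,\varphi_k\wedge\theta)\in w.
\]
Lemma~\ref{lem:refine} with $\Psi=\Sigma\cup\{\sees U\}$ now gives a tree $c=[\vec a,U]$ with $\sigma(c)\in w$ and $\varphi_i\in a_i$ for $i\geq1$. Every member of $D$ is settled or met by $c$. Moreover $\dd a_i\in w$ for all $i$, so the demands in $a_i$ lie in $D$. Hence $m=(w\cap\Sigma,\{c\})$ is saturated, and $\sigma(m)\in w$ by Lemma~\ref{lem:sim}(\ref{sim:cluster}).
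\end{proof}

\section{Steps and stories}\label{sec:stories}

We now let moments evolve. A pair of types $(a,b)$ is \emph{sensible} if $a\wedge\nx b$ is consistent. In that case, for $\nx\varphi,\G\psi\in\Sigma$,
\begin{equation}\label{eq:sensible}
\nx\varphi\in a\iff\varphi\in b,\qquad\qquad
\G\psi\in a\iff\psi\in a\text{ and }\G\psi\in b.
\end{equation}

\begin{definition}[step]\label{def:step}
By recursion on $u$, we write $u\leadsto u'$ if
\begin{enumerate}[(i)]
\item $(a_i(u),a_i(u'))$ is sensible for all $i\leq k$;
\item $u$ and $u'$ are of the same kind, or else $\Lambda$ is not immersive and $u'$ is pointed;
\item\label{step:children} for each child $v$ of $u$, either $v\leadsto v'$ for some child $v'$ of $u'$, or else $\Lambda$ is not immersive, $u'$ is pointed and $v\leadsto u'$.
\end{enumerate}
A \emph{chain} is a finite or infinite sequence of moments, each related to the next by $\leadsto$. A moment is \emph{reachable} from $u$ if it occurs in a chain starting at $u$.
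\end{definition}

The second alternatives reflect the fact that a continuous map may collapse a set to a point. We record two properties:
\begin{align}
&v\leadsto(b,V)\text{ and }V\subseteq V'\quad\Longrightarrow\quad v\leadsto(b,V'),\label{eq:enlarge}\\
&u\leadsto u'\quad\Longrightarrow\quad u^i\leadsto(u')^i.\label{eq:coordinate}
\end{align}
The first follows by induction on $v$. For the second, the only new child of $u^i$ is $u$, when this is a cluster tree. It steps to $u'$, which is either a child of $(u')^i$ or equal to $(u')^i$.

\begin{lemma}[step lemma]\label{lem:step}
Let $u$ be a moment and let $w$ be an MCS.
\begin{enumerate}
\item\label{st:point} If $u$ is pointed and $\sigma(u)\in w$, there is a moment $u'$ with $u\leadsto u'$ and $\sigma(u')\in g(w)$.
\item\label{st:cluster} If $u=[\vec a,U]$ and $\bt(\vec a\wedge\sees U\wedge\nx\vec\chi)\in w$, there is a moment $u'$ with $u\leadsto u'$ such that either
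\begin{enumerate}[(a)]
\item $u'=[\vec b,U']$ and $\bt(\vec b\wedge\sees{U'}\wedge\vec\chi)\in g(w)$, where $\vec b$ is non-constant unless $\Lambda$ is immersive; or
\item $\Lambda$ is not immersive, $u'$ is pointed and $\cd\sigma(u')\in g(w)$.
\end{enumerate}
\item\label{st:finite} There is a finite set $S(u)$ of moments, with $u\leadsto u'$ for all $u'\in S(u)$, such that $\vdash\dd\sigma(u)\to\bigvee_{u'\in S(u)}\nx\dd_+\sigma(u')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $u$. Let $U$ be its set of children.

\medskip\noindent\emph{Claim.} Suppose that $u$ is pointed or $\Lambda$ is not immersive. Let $w'$ be an MCS, put $b=w'\cap\Sigma$, and assume that all pairs $(a_i(u),b)$ are sensible. Assume that each $v\in U$ steps to a moment $v'$ with $\dd_+\sigma(v')\in w'$. Then $u\leadsto u'$ for some pointed moment $u'$ with $\sigma(u')\in w'$.

\medskip
To prove this, take a moment $(b,V)$ with $\sigma(b,V)\in w'$ by Lemma~\ref{lem:exists}, and enlarge $V$ as follows. If $\dd\sigma(v')\in w'$, add $v'$. If not, then $\Lambda$ is not immersive and $\sigma(v')\in w'$. In this case $v'$ is pointed by Lemma~\ref{lem:sim}(\ref{sim:cluster}) and has type $b$, and we add the children of $v'$. The resulting tree $u'$ is saturated and $\sigma(u')\in w'$. In the second case $v\leadsto u'$ by \eqref{eq:enlarge}. So $u\leadsto u'$, proving the claim.

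(\ref{st:point}) By (\ref{st:finite}) for the children of $u$, the claim applies to $w'=g(w)$.

(\ref{st:cluster}) By Lemma~\ref{lem:exists} and compactness, there is a finite set $M$ of pointed moments with $\vdash\bigvee_{m\in M}\sigma(m)$. Apply Lemma~\ref{lem:refine} to the given $\bt$-formula, with $\Psi$ consisting of
\[
\nx\varphi\ \ (\varphi\in\Sigma),\qquad
\nx\dd_+\sigma(v')\ \ (v\in U,\ v'\in S(v)),\qquad
\nx\sees V\ \ ((b,V)\in M).
\]
Each of the resulting atoms $\alpha_i$ implies $\nx b_i$ for a type $b_i$, and $(a_i,b_i)$ is sensible. Consider an MCS containing $\sees U\wedge\alpha_0$. It contains $\nx\dd_+\sigma(v')$ for some $v'\in S(v)$, for each $v\in U$. It also contains $\nx\sigma(m)$ for some $m\in M$, which must have the form $(b_0,V)$. The formulas $\nx\dd_+\sigma(v')$ and $\nx\sees V$ are closed, so every $\alpha_i$ chooses them. Put
\[
\zeta=\sees V\wedge\bigwedge_{v\in U}\dd_+\sigma(v').
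\]
By $\mathrm{B1}$ and $\mathrm{B7}$, we have $\bt_+(\vec b\wedge\zeta\wedge\vec\chi)\in g(w)$.

Suppose that $\Lambda$ is not immersive and $\vec b$ is constant. Then $\cd(b_0\wedge\zeta)\in g(w)$. The claim, applied to some $w'\sqsupseteq g(w)$ containing $b_0\wedge\zeta$, gives (b).

Otherwise $\bt(\vec b\wedge\zeta\wedge\vec\chi)\in g(w)$, since distinct types are incompatible. Let $U'=V\cup\{v':v\in U\}$. The last $\bt$-formula implies $\dd\zeta$, and hence $\sees{U'}$. So $\mathrm{B5}$ and $\mathrm{B1}$ give $\bt(\vec b\wedge\sees{U'}\wedge\vec\chi)\in g(w)$. By Lemma~\ref{lem:refine}, all the $b_i$ contain the same demands, and these are met by subtrees of members of $V$. Thus $u'=[\vec b,U']$ is a moment satisfying (a).

(\ref{st:finite}) Let $\dd\sigma(u)\in w$, and take $w_1\sqsupset w$ containing $\sigma(u)$. Apply (\ref{st:point}), or (\ref{st:cluster}) with all $\chi_i=\top$. We obtain a moment $u'$ with $u\leadsto u'$ such that $w_1$ contains $\nx\sigma(u')$ or $\nx\dd_+\sigma(u')$. By $\mathrm C$ and $\mathrm4$, $\nx\dd_+\sigma(u')\in w$. Now use compactness.
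\end{proof}

A formula $\G\psi\in\Sigma$ is \emph{pending} in a type $a$ if $\G\psi\notin a$, and it is \emph{discharged} by $a$ if $\psi\notin a$. By \eqref{eq:sensible}, in each coordinate of a chain, a pending formula stays pending until it is discharged.

\begin{lemma}[eventuality lemma]\label{lem:event}
\begin{enumerate}
\item\label{ev:point} If $\G\psi$ is pending in $a(m)$ for a pointed moment $m$, then it is discharged by $a(m')$ for some $m'$ reachable from $m$.
\item\label{ev:cluster} Let $\Lambda$ be a Baire logic. If $\G\psi$ is pending in $a_0(c)$ for a cluster moment $c$, then some $c'$ reachable from $c$ is pointed or has $\psi\notin a_0(c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{ev:point}) Let $R$ be the set of moments reachable from $m$, all of which are pointed. Take $R_0$ as in Lemma~\ref{lem:basis} and put $\chi=\bigvee_{u\in R_0}\sigma(u)$. Then $\vdash\sigma(u)\to\chi$ for all $u\in R$. Lemma~\ref{lem:step}(\ref{st:point}) gives $\vdash\chi\to\nx\chi$, whence $\vdash\chi\to\G\chi$. If $\psi\in a(u)$ for all $u\in R$, then $\vdash\chi\to\psi$. So $\vdash\sigma(m)\to\G\psi$, contradicting the consistency of $\sigma(m)$.

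(\ref{ev:cluster}) Suppose not. Then every $u$ reachable from $c$ is a cluster moment with $\psi\in a_0(u)$ and $\G\psi\notin a_0(u)$. Let $R$ be the set of these moments; if $\Lambda$ is not immersive, keep only those whose tuple of types is non-constant. By Lemma~\ref{lem:step}(\ref{st:cluster}), $R\neq\varnothing$. Take $R_0$ as in Lemma~\ref{lem:basis} and let $\Psi=\Sigma\cup\{\sees U:[\vec a,U]\in R_0\}$. Let $\mathcal C$ be the set of tuples $\vec\alpha$ of atoms over $\Psi$ for which there is $[\vec a,U]\in R_0$ such that each $\alpha_i$ agrees with $a_i$ and chooses $\sees U$.

We check the premises of Baire induction. Let $\vec\alpha\in\mathcal C$, as witnessed by $u=[\vec a,U]$. Clearly $\vdash\alpha_0\to\psi$. Suppose that $\bt_+(\vec\alpha\wedge\nx\vec\beta)$ is consistent. Since $\Lambda$ is immersive or $\vec a$ is non-constant, $\bt(\vec a\wedge\sees U\wedge\nx\vec\beta)$ is consistent. Apply Lemma~\ref{lem:step}(\ref{st:cluster}). Case (b) is excluded, so we obtain $[\vec b,U']\in R$ with $\bt(\vec b\wedge\sees{U'}\wedge\vec\beta)$ consistent. Choose $[\vec b,U'']\in R_0$ with $\vdash\sees{U'}\to\sees{U''}$. Each $\beta_i$ is consistent with $b_i\wedge\sees{U''}$, so $\vec\beta\in\mathcal C$. Thus all premises are derivable.

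It follows that $\vdash\neg\bt(\alpha_0\wedge\neg\G\psi,\alpha_1,\dots,\alpha_k)$ for all $\vec\alpha\in\mathcal C$. Each such $\alpha_0$ already chooses $\neg\G\psi$, so $\vdash\neg\bt\vec\alpha$. But Lemma~\ref{lem:refine}, applied to $\sigma(u)$ for any $u\in R_0$, gives $\vec\alpha\in\mathcal C$ with $\bt\vec\alpha$ consistent. This is a contradiction.
\end{proof}

\begin{definition}[story]
A \emph{story} is an infinite chain $(m_s)_{s\geq t}$ of pointed moments such that every formula pending in some $a(m_s)$ is discharged by $a(m_r)$ for some $r\geq s$.
\end{definition}

\begin{corollary}\label{cor:story}
\begin{enumerate}
\item\label{co:story} Every finite chain of pointed moments extends to a story.
\item\label{co:cluster} If $\Lambda$ is a Baire logic, every cluster moment $c$ starts a finite chain that ends in a pointed moment or discharges, in coordinate $0$, every formula pending in $a_0(c)$.
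\end{enumerate}
\end{corollary}

\begin{proof}
For (\ref{co:cluster}), apply Lemma~\ref{lem:event}(\ref{ev:cluster}) to each pending formula in turn, unless it has already been discharged, and stop if a pointed moment is reached. For (\ref{co:story}), alternate forever between one step given by Lemma~\ref{lem:step}(\ref{st:point}) and a round in which all currently pending formulas are discharged by Lemma~\ref{lem:event}(\ref{ev:point}).
\end{proof}

\begin{definition}[thread]
Let $(m_s)_{s\geq t}$ be a story and let $u$ be a child of $m_t$. A \emph{thread} from $u$ is a chain $(u_s)_{s\geq t}$ with $u_t=u$ such that, for some $e$ with $t<e\leq\infty$, the moment $u_s$ is a child of $m_s$ for $s<e$ and equals $m_s$ for $s\geq e$.
\end{definition}

By Definition~\ref{def:step}\ref{step:children}, every finite chain of this form extends to a thread. If $\Lambda$ is immersive, we always choose threads with $e=\infty$, as the same clause allows.

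\section{Metric $d$-completeness}\label{sec:metric}

In this section we turn a pointed moment $m_*$ into a model. The idea is to give each point a story, and to surround it with witnesses that follow threads of this story for longer and longer before going their own way.

We first build a tree whose \emph{nodes} are natural numbers. Each node $x$ has a \emph{birth time} $\birth(x)$, an \emph{absorption time} $\death(x)$ with $\birth(x)<\death(x)\leq\infty$, and a story $(m_s(x))_{s\geq\birth(x)}$. Each node $x\neq0$ also has a \emph{parent} $\parent(x)<x$ and a \emph{guide}. The guide is a finite chain $(u_s(x))_{\birth(x)\leq s\leq N(x)}$ with $N(x)\geq x$, such that for some $i$
\begin{equation}\label{eq:guide}
m_s(x)=u_s(x)^i\qquad(\birth(x)\leq s\leq N(x)).
\end{equation}

The root $0$ has $\birth(0)=N(0)=0$, $\death(0)=\infty$, and any story starting at $m_*$. A \emph{request} is a tuple $(x,t,u,i)$, where $x$ is a node, $t\geq\birth(x)$, $u$ is a child of $m_t(x)$ and $i\leq k$. At each stage $n\geq1$ we handle at most one request, with $x<n$ and $t\leq n$. By routine bookkeeping, we arrange that every request is handled infinitely often. Handling $(x,t,u,i)$ at stage $n$ creates the node $n$, with $\parent(n)=x$ and $\birth(n)=t$, as follows.

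\begin{enumerate}[(N1)]
\item\label{N1} Choose a thread $(u_s)_{s\geq t}$ from $u$ in the story of $x$, with parameter $e$. If $x\neq0$, $t=\birth(x)$ and $u=u_t(x)$, choose it to begin with the guide of $x$. This is possible by \eqref{eq:guide}: the moment $u_s(x)$ is a child of $m_s(x)$ as long as it is a cluster moment, and equals $m_s(x)$ afterwards. Put $H=\max(n,N(x))$.
\item\label{N2} If $e\leq H$, put $\death(n)=e$. The guide of $n$ is $(u_s)_{t\leq s\leq H}$ and its story is $(u_s^i)_{s\geq t}$. This is a chain by \eqref{eq:coordinate}, and a story because it eventually agrees with that of $x$.
\item\label{N3} If $e>H$, put $\death(n)=\infty$. The guide of $n$ is $(u_s)_{t\leq s\leq H}$, prolonged by the chain of Corollary~\ref{cor:story}(\ref{co:cluster}) if $\Lambda$ is a Baire logic and $u_H$ is a cluster moment. The story of $n$ is given by \eqref{eq:guide} up to time $N(n)$, and is continued by Corollary~\ref{cor:story}(\ref{co:story}).
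\end{enumerate}

Say that $x$ is \emph{alive} at time $t$ if $\birth(x)\leq t<\death(x)$, and let $A_t$ be the set of such nodes. For every node $n\neq0$, the construction ensures that
\begin{align}
&m_t(n)=m_t(\parent(n))\quad\text{if }t\geq\death(n),\label{eq:absorbed}\\
&u_t(n)\text{ is a child of }m_t(\parent(n))\quad\text{if }n\in A_t\text{ and }n\geq t.\label{eq:child}
\end{align}
A \emph{$t$-path} is a finite or infinite set $\{y_0,y_1,\dots\}$ of nodes born no later than $t$, with $y_0=0$ and $\parent(y_{j+1})=y_j$. The next lemma describes what happens along infinite paths.

\begin{lemma}\label{lem:paths}
For each infinite $t$-path $\gamma$ there is a chain $(c_s)_{s\geq t}$ with the following properties.
\begin{enumerate}
\item For each $s\geq t$ and all sufficiently large $y\in\gamma$, we have $u_s(y)=c_s$, and $y\in A_s$ iff $c_s$ is a cluster moment.
\item If $\Lambda$ is a Baire logic and every $c_s$ is a cluster moment, then $(c_s^0)_{s\geq t}$ is a story.
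\end{enumerate}
\end{lemma}

\begin{proof}
Birth times do not decrease along $\gamma$, so they are eventually equal to some $r\leq t$. For large $y\in\gamma$, \eqref{eq:child} and \eqref{eq:guide} show that $u_r(y)$ is a child of $u_r(\parent(y))^i$ for some $i$. So $u_r(y)$ either has smaller height than $u_r(\parent(y))$ or is equal to it. Eventually only equality occurs. From then on, by \ref{N1} and the choice of $H$, each guide extends the previous one. Since $N(y)\geq y$, their union is an infinite chain $(c_s)_{s\geq r}$.

Fix $s\geq t$ and let $y\in\gamma$ be so large that $s\leq N(\parent(y))$. Let $e$ and $H$ be the values used to create $y$. If $c_s$ is a cluster moment, it differs from $m_s(\parent(y))$, so $s<e$ and $y\in A_s$. If $c_s$ is pointed, it equals $m_s(\parent(y))$ by \eqref{eq:guide}. Then $e\leq s\leq H$, and $y\notin A_s$. This proves the first item.

If every $c_s$ is a cluster moment, all large $y\in\gamma$ are created by \ref{N3}. So there are arbitrarily large $H$ such that each formula pending in $a_0(c_H)$ is discharged by some $a_0(c_s)$ with $s\geq H$. With \eqref{eq:coordinate}, this proves the second item.
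\end{proof}

\begin{definition}
Identify sets of nodes with points of $2^{\mathbb N}$, under the product topology, and put
\[
X_t=\{\gamma\cap A_t:\gamma\text{ is a $t$-path}\}.
\]
Let $X$ be the disjoint sum of the spaces $X_t$ together with a point $\infty$, whose basic neighbourhoods are the sets $\{\infty\}\cup\bigsqcup_{s\geq t}X_s$. Define $f(\infty)=\infty$, and $f(\xi)=\xi\cap A_{t+1}\in X_{t+1}$ for $\xi\in X_t$.
\end{definition}

The $t$-paths form a closed subset of $2^{\mathbb N}$, so each $X_t$ is compact. Hence $X$ is compact, metrisable and zero-dimensional. If $\gamma$ is a $t$-path, then $f(\gamma\cap A_t)=\gamma\cap A_{t+1}$, so $f$ is well defined, and it is clearly continuous. If $\Lambda$ is immersive, no node is absorbed and $f$ is injective.

We call $\xi\in X_t$ \emph{finite} or \emph{infinite} according to its cardinality, and assign to it a pointed moment $\pi(\xi)$. If $\xi$ is finite, let $\pi(\xi)=m_t(\max\xi)$. If $\xi$ is infinite, it equals $\gamma\cap A_t$ for a unique $t$-path $\gamma$, and we let $\pi(\xi)=c_t^0$, where $c_t$ is the cluster moment given by Lemma~\ref{lem:paths}.

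\begin{lemma}\label{lem:orbits}
Let $\xi\in X_t$. If $\xi$ is finite or $\Lambda$ is a Baire logic, then $\pi(\xi),\pi(f(\xi)),\pi(f^2(\xi)),\dots$ is a story.
\end{lemma}

\begin{proof}
If $\xi$ is finite, then by \eqref{eq:absorbed} this sequence is the story of $\max\xi$ from time $t$ on. Otherwise let $\xi=\gamma\cap A_t$, and take $(c_s)_{s\geq t}$ from Lemma~\ref{lem:paths}. We have $\pi(\gamma\cap A_s)=c_s^0$ for all $s\geq t$. This is the definition if $c_s$ is a cluster moment. If $c_s$ is pointed, then $\gamma\cap A_s$ is finite, and for large $y\in\gamma$ we have $c_s=m_s(y)=m_s(\max(\gamma\cap A_s))$ by \eqref{eq:guide} and \eqref{eq:absorbed}. So the sequence is a chain, by \eqref{eq:coordinate}. If some $c_s$ is pointed, it ends in the story of a finite point. If not, it is a story by Lemma~\ref{lem:paths}.
\end{proof}

For pointed moments, write $m\prec m'$ if $m'=v^i$ for some $v\in\up m$ and $i\leq k$. This relation is transitive, as $\up(v^i)=\up v\subseteq\up m$. The next lemma says that $\pi$ is a $p$-morphism for the derivative.

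\begin{lemma}\label{lem:morphism}
Let $\xi\in X_t$.
\begin{enumerate}
\item (forth) There is a neighbourhood $V\subseteq X_t$ of $\xi$ such that $\pi(\xi)\prec\pi(\eta)$ for all $\eta\in V\setminus\{\xi\}$.
\item (back) If $\pi(\xi)\prec m$, then $\xi$ is a limit point of the set of finite $\eta\in X_t$ with $\pi(\eta)=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(forth) Let $y<y'$ be consecutive elements of some $\eta\in X_t$, with $y'\geq t$. By \eqref{eq:absorbed} and \eqref{eq:child}, $u_t(y')$ is a child of $m_t(y)$. So $m_t(y)\prec u_t(y')^i$ for all $i$, and in particular $m_t(y)\prec m_t(y')$. By transitivity and the definition of $\pi$, we obtain:
\begin{quote}
if $y\in\eta$ is not the largest element of $\eta$, and all larger elements are at least $t$, then $m_t(y)\prec\pi(\eta)$.
\end{quote}
If $\xi$ is finite with largest element $x$, let $V$ consist of the $\eta$ that agree with $\xi$ on $\{0,\dots,\max(x,t)\}$, and take $y=x$. If $\xi$ is infinite and $\pi(\xi)=c_t^0$, choose $y\in\xi$ with $y>t$ and $u_t(y)=c_t$, and let $V=\{\eta\in X_t:y\in\eta\}$. Then $m_t(y)=c_t^i$ for some $i$, so $\pi(\xi)\prec m_t(y)$. For $\eta\in V$, either $\pi(\eta)=m_t(y)$ or $m_t(y)\prec\pi(\eta)$.

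(back) Write $m=v^i$ with $v\in\up\pi(\xi)$. First let $\xi$ be finite with largest element $x$. If $v$ is a child of $m_t(x)$, infinitely many nodes $n$ are created for the request $(x,t,v,i)$. The corresponding points $\xi\cup\{n\}\in X_t$ converge to $\xi$, and $\pi$ maps them to $v^i$. Otherwise $v$ is a proper subtree of a child $v_1$ of $m_t(x)$. Then $\xi$ is a limit of finite points mapped to $v_1^0$, and we conclude by induction on the depth of $v$, using $dd\subseteq d$.

If $\xi$ is infinite and $\pi(\xi)=c_t^0$, then $\xi$ is the limit of its finite initial segments. All sufficiently long segments are mapped to moments of the form $c_t^j$, and $c_t^j\prec m$. The finite case and $dd\subseteq d$ complete the proof.
\end{proof}

If $\Lambda$ is a Baire logic, let $Y=X\setminus\{\infty\}$. Otherwise let $Y$ be the subspace of finite points. In both cases $f[Y]\subseteq Y$. We make $Y$ into a model by letting $p$ hold at $\xi$ iff $p\in a(\pi(\xi))$.

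\begin{lemma}[truth lemma]\label{lem:truth}
For $\varphi\in\Sigma$ and $\xi\in Y$, we have $\xi\in\|\varphi\|$ iff $\varphi\in a(\pi(\xi))$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. The Boolean cases hold because the types of moments are consistent. The cases of $\nx$ and $\G$ follow from Lemma~\ref{lem:orbits} and \eqref{eq:sensible}. By Lemma~\ref{lem:sim}(\ref{sim:truth}), $\dd\psi\in a(\pi(\xi))$ iff $\psi\in a(m)$ for some $m\succ\pi(\xi)$. So the case of $\dd$ follows from Lemma~\ref{lem:morphism}.

Suppose that $\dtan\Phi\in a(\pi(\xi))$. This demand is met by some cluster moment $c\in\up\pi(\xi)$. Let $E$ consist of $\xi$ and all $\eta\in Y$ with $\pi(\eta)\in\{c^0,\dots,c^k\}$. Then $\pi(\eta)\prec c^i$ for all $\eta\in E$ and all $i$. By the back condition, the truth sets of the members of $\Phi$ are tangled in $E$.

Conversely, suppose that these truth sets are tangled in some $E\ni\xi$. Among the $\eta\in E$ with $\up\pi(\eta)\subseteq\up\pi(\xi)$, choose one for which $\up\pi(\eta)$ is minimal. For $\psi\in\Phi$, the forth condition gives $\eta_\psi\in E\cap\|\psi\|$ with $\pi(\eta)\prec\pi(\eta_\psi)$. Write $\pi(\eta_\psi)=v_\psi^i$ with $v_\psi\in\up\pi(\eta)$. By minimality $\up v_\psi=\up\pi(\eta)$, so $v_\psi\in\up v_\psi$. Hence $v_\psi$ is a cluster moment, and it is the unique member of $\up\pi(\eta)$ of greatest height. All the $v_\psi$ are therefore equal to a single member of $\up\pi(\xi)$, which meets $\dtan\Phi$. By Lemma~\ref{lem:sim}(\ref{sim:truth}), $\dtan\Phi\in a(\pi(\xi))$.
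\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $Z=\mathbb Q$ and $\star=\G$, or let $Z$ be the Cantor space and $\star=\B$. For formulas of $\mathcal L$:
\begin{enumerate}
\item $\mathbf{K4C}^\infty_\star$ is sound and complete for the dynamic metric systems on closed subspaces of $Z$.
\item $\mathbf{K4I}^\infty_\star$ is sound and complete for the injective systems on closed subspaces of $Z$.
\item $\mathbf{K4DC}^\infty_\star$ is sound and complete for the dynamic metric systems on $Z$.
\item $\mathbf{K4DI}^\infty_\star$ is sound and complete for the injective systems on $Z$.
\end{enumerate}
Moreover, each of these eight logics $\Lambda$ is sound and complete, for formulas of $\mathcal L$, for the class of all $\Lambda$-systems.
\end{theorem}

\begin{proof}
The systems listed for $\Lambda$ are $\Lambda$-systems. By Proposition~\ref{prop:sound}, it suffices to refute each non-theorem $\varphi\in\mathcal L$ on one of them. Choose $\Sigma$ containing $\varphi$, and an MCS containing $\neg\varphi$. Lemma~\ref{lem:exists} gives a pointed moment $m_*$ with $\varphi\notin a(m_*)$. Build $X$ and $Y$ from $m_*$. By Lemma~\ref{lem:truth}, $\varphi$ fails in $Y$ at the point $\{0\}\in X_0$. The map $f$ is injective if $\Lambda$ is immersive. If $\Lambda$ includes $\mathrm D$, every consistent type contains $\dd\top$, so $Y$ has no isolated points.

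Let $\star=\G$, so that $Y$ is countable. We apply Theorem~\ref{thm:classical}. If $\Lambda$ includes $\mathrm D$, then $Y$ is homeomorphic to $\mathbb Q$. In any case $Y$ is homeomorphic to the closed subspace $Y\times\{0\}$ of $Y\times\mathbb Q$, and the latter space is homeomorphic to $\mathbb Q$.

Let $\star=\B$. Then $Y$ is open in $X$ and $f[Y]\subseteq Y$. So a formula of $\mathcal L$ has the same truth value at a point of $Y$ whether it is evaluated in $Y$ or in $X$, and $\varphi$ is refuted on $X$. By Theorem~\ref{thm:classical}, $X$ is homeomorphic to a closed subspace of the Cantor space. If $\Lambda$ includes $\mathrm D$, it is homeomorphic to the Cantor space itself, as $\infty$ is not isolated either.
\end{proof}

\begin{corollary}\label{cor:ce}
For each class of systems in Theorem~\ref{thm:main}, the valid formulas of $\mathcal L$ are computably enumerable. In particular, the closure-based $\mathbf{DTL}$ of the Cantor space, and that of all complete metric spaces, are computably enumerable.
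\end{corollary}

\begin{proof}
Derivations are finite and can be checked effectively. Closure is expressed by $\cd$.
\end{proof}

Decidability, which holds in \cite{FM}, cannot be retained in general. The logics $\mathbf{K4C}^\infty_\G$ and $\mathbf{K4DC}^\infty_\G$ contain closure-based $\mathbf{DTL}$ as a fragment, by Theorem~\ref{thm:main} and \cite{FDmetric}, and that logic is undecidable \cite{KKWZ}.

\begin{remark}
The argument also covers the completeness theorem of \cite{FM}. If $\G$ is removed from the language and the axioms, no formula is ever pending and every infinite chain of pointed moments is a story. Lemma~\ref{lem:orbits} then holds for all points, so both choices of $Y$ are available without Baire induction.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have extended the completeness theorem of Fern\'andez-Duque and Montacute to the language with `henceforth', for all four of their logics and for both of their spaces. The rationals have the logic of all metric spaces without isolated points, and the expected axioms suffice for it. The Cantor space has the logic of the complete ones. Completeness of the metric entered the soundness proof only through the Baire property of closed subspaces, so this property accounts for all the additional validities in $\mathcal L$.

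Our result for the Cantor space leaves two questions. Its derivations pass through $\mathcal L_\bt$, and we do not know a natural calculus for this space that stays inside $\mathcal L$. We have also not shown that the Baire logics derive all valid formulas that themselves contain $\bt$.

The other directions proposed in \cite{FM}, namely Euclidean spaces and chaotic systems, are not settled here. Our models are zero-dimensional and have no recurrent point other than $\infty$, so both would require a different construction.

\end{document}
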